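\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eg}{{\it e.g.}}
\newcommand{\ie}{{\it i.e.}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\Diag}{\mathop{\bf Diag}}

\title{A Short Proof of the Connection Between\\
Orbit Chains and Block Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boyd, Diaconis, Parrilo and Xiao
that connects two ways of reducing a Markov chain with symmetries: lumping
the states into orbits, and block diagonalizing the transition matrix.
The theorem describes the first diagonal block of the transition matrix and
all the blocks of the averaging matrix $(1/n)\ones\ones^T$.
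We observe that the averaging matrix is itself a chain with the same
symmetry, so the second description follows from a special case of the first.
What remains is one classical identity, which restates the definition of the
orbit chain.
The proof uses no characters, orbit counting or eigenvalues, and the chain
need not be reversible or irreducible.
\end{abstract}

\section{Introduction}

The symmetries of a graph can be used to shrink the semidefinite program
(SDP) that finds its fastest mixing Markov chain.
Boyd, Diaconis, Parrilo and Xiao \cite{BDPX09} do this with orbit chains and
with symmetry-adapted bases, and their Theorem~5.1 shows how the two methods
fit together.
In this paper we reduce that theorem to the expansion of one vector in a
basis.

\subsection{The fastest mixing Markov chain problem}

Let $\mathcal G$ be a connected graph on $\mathcal V=\{1,\ldots,n\}$, with
$n\geq2$.
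Write $\mathcal C$ for the set of symmetric stochastic matrices whose nonzero
off-diagonal entries lie on edges of $\mathcal G$, and put
$J=(1/n)\ones\ones^T$, where $\ones$ is the all-ones vector.
The \emph{fastest mixing Markov chain} (FMMC) problem \cite{BDX04} is
\begin{equation}\label{e-fmmc}
\begin{array}{ll}
\mbox{minimize} & \mu(P)=\|P-J\|_2\\
\mbox{subject to} & P\in\mathcal C.
\end{array}
\end{equation}
The spectral norm $\mu(P)$ is the second-largest eigenvalue modulus of $P$.
A change of basis splits this problem into smaller pieces when it block
diagonalizes both $P$ and $J$.
The connection theorem says that a symmetry-adapted basis does so.
It also says that $J$ contributes to only one block, and that this block
carries the orbit chain.

\subsection{Earlier proofs}

The proof in \cite{BDPX09} has three parts.
It finds the dimension of the trivial isotypic component from the permutation
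character and Burnside's lemma.
It then computes the transform of $J$.
Finally, it checks the formula for the first block of $P$ entry by entry,
using two auxiliary families of vectors.

The shortest earlier route that we know goes through equitable partitions
\cite[\S9.3]{GR01}, or equivalently lumpable chains \cite[\S6.3]{KS60}.
If $S$ is the incidence matrix of vertices and orbits, and $P_H$ is the orbit
chain, then $PS=SP_H$.
Compressing $P$ by $S(S^TS)^{-1/2}$ gives the symmetrized quotient
(\eg, \cite{Hae95,CC24}), and it remains to transform $J$.
There are related results in other settings.
Barrett, Francis and Webb \cite{BFW15} obtain the quotient as one block of a
decomposition built from an automorphism.
Heaton, Ho\c{s}ten and Shankar \cite[Proposition~3.1]{HHS20} compute the
trivial block of a Gram matrix invariant under the symmetric group.
Band, Berkolaiko, Joyner and Liu \cite{BBJL17} give a formula for the block
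of an arbitrary representation.

Our argument rests on the same classical identity: equation~(\ref{e-key})
below is one column of $PS=SP_H$, rescaled.
The difference is that we use it for $J$ as well as for $P$.
Although $J$ is usually not a chain on $\mathcal G$, it is a chain on the
complete graph, and it has every symmetry that $P$ has.
So $J$ needs no argument of its own, beyond the fact that it has rank one.
This removes the first two parts of the original proof and shortens the third
to one line.
Compared with the equitable partition route, which is already short, the
saving is smaller: there is one calculation in place of two, and no matrix
product to evaluate.
That every partition is equitable for $J$ is folklore.
We claim only the arrangement of the proof, and none of its ingredients.

\subsection{Outline}

In \S\ref{s-connection}, we give the definitions and prove the connection
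theorem; this section depends on no outside result.
In \S\ref{s-sdp}, we add the standard arguments that lead from the theorem to
the reduced FMMC problem, and work two examples.
We conclude in \S\ref{s-conclusions}.

\section{The orbit chain as a diagonal block}
\label{s-connection}

In this section the graph plays no role.
We let $H$ be any group of permutations of $\mathcal V$, for instance a
subgroup of $\mathrm{Aut}(\mathcal G)$.
Its orbits are $O_1,\ldots,O_m$, and $Q(h)$ is the permutation matrix of
$h\in H$.

\subsection{Orbit chains}

A real $n\times n$ matrix $P$ \emph{has the symmetry of} $H$ if it commutes
with every $Q(h)$, \ie, if $P(hv,hu)=P(v,u)$ for all $h\in H$ and
$v,u\in\mathcal V$.
For such a matrix we define
\begin{equation}\label{e-orbit}
P_H(i,j)=\sum_{u\in O_j}P(v,u),\qquad v\in O_i.
\end{equation}
Replacing $v$ by $hv$ only permutes the terms, so the choice of $v$ does not
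matter.
When $P$ is stochastic, $P_H$ is its \emph{orbit chain} \cite{BDPX05}.
We write
\[
\pi_i=|O_i|/n,\qquad \Pi=\Diag(\pi),\qquad
q=(\sqrt{\pi_1},\ldots,\sqrt{\pi_m})^T.
\]
If $P$ is symmetric and stochastic, then summing~(\ref{e-orbit}) over all
$v$ gives $\pi^TP_H=\pi^T$.
This is the stationary distribution denoted $\pi_H$ in \cite{BDPX09}.

\subsection{Symmetry-adapted bases}

Let $T$ be a real orthogonal or complex unitary matrix, with conjugate
transpose $T^*$.
Its columns form a \emph{symmetry-adapted basis} if
\begin{equation}\label{e-adapted}
T^*Q(h)T=\bigoplus_{a=1}^r\vartheta_a(h)\otimes I_{m_a},\qquad h\in H,
\end{equation}
where the $\vartheta_a$ are inequivalent irreducible representations, over
the field in use, and $\vartheta_1$ is the trivial one.
The first diagonal block of a transformed matrix is the one indexed by the
first $m_1$ columns.

A nontrivial irreducible representation fixes no nonzero vector, since that
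vector would span an invariant line.
So the first $m_1$ columns of $T$ span exactly the vectors fixed by $H$,
\ie, the vectors that are constant on each orbit.
Thus $m_1=m$, and any orthonormal basis of this space can serve as these
columns.
As in the proof in \cite{BDPX09}, we take them to be
\begin{equation}\label{e-basis}
b_i=\ones_{O_i}/\sqrt{|O_i|},\qquad i=1,\ldots,m,
\end{equation}
where $\ones_{O_i}$ is the indicator vector of $O_i$.

\subsection{The connection theorem}

The following contains \cite[Theorem~5.1]{BDPX09}, which is the case of a
symmetric Markov chain on $\mathcal G$ and a symmetry-adapted basis.

\begin{theorem}\label{t-main}
Let $T$ be any orthogonal or unitary matrix whose first $m$ columns are
$b_1,\ldots,b_m$.
If $P$ has the symmetry of $H$, then for some matrix $C$
\[
T^*PT=\begin{bmatrix}B_1&0\\0&C\end{bmatrix},\qquad
T^*JT=\begin{bmatrix}J_1&0\\0&0\end{bmatrix},
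\]
where
\[
B_1=\Pi^{1/2}P_H\Pi^{-1/2},\qquad J_1=qq^T.
\]
In particular, however $C$ splits into further blocks, $T^*JT$ has the same
block diagonal form as $T^*PT$, and $J_1$ is its only nonzero block.
\end{theorem}

\begin{proof}
By~(\ref{e-orbit}), the vector $Pb_j$ takes the value
$P_H(i,j)/\sqrt{|O_j|}$ on $O_i$.
That is,
\begin{equation}\label{e-key}
Pb_j=\sum_{i=1}^m\sqrt{\pi_i/\pi_j}\;P_H(i,j)\,b_i .
\end{equation}
Column $j$ of $T^*PT$ lists the coordinates of $Pb_j$, so the first $m$
columns are as stated.
The upper right block is also zero, because $P^T$ has the symmetry of $H$
too.

Now take $P=J$.
Since $J_H(i,j)=\pi_j$, the first block has entries $\sqrt{\pi_i\pi_j}$, so
it is $qq^T$.
This block is nonzero and $J$ has rank one, so the other block is zero.
\end{proof}

\paragraph{Remarks.}
An arbitrary symmetry-adapted basis begins with the columns of
$[b_1\cdots b_m]R$, for some unitary $R$.
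The theorem then holds with first blocks $R^*B_1R$ and $R^*J_1R$.
The formulas without $R$ do require a normalization such as~(\ref{e-basis}):
when $H$ is trivial, every orthogonal $T$ is symmetry-adapted, while
$\Pi^{1/2}P_H\Pi^{-1/2}=P$.

The argument also covers a chain $P$ with a nonuniform stationary
distribution $\rho>0$ that is constant on orbits.
Put $D=\Diag(\rho)$, and apply the theorem to $D^{1/2}PD^{-1/2}$ and to the
rank-one matrix $D^{1/2}\ones\rho^TD^{-1/2}$.
Their first blocks are $B_1$ and $J_1$, with $\pi_i$ replaced by $\rho(O_i)$.

\section{Block diagonalization of the FMMC problem}
\label{s-sdp}

The proof of the connection theorem is now complete.
In this section we show how the theorem is used.
The arguments are standard, and we include them so that the whole reduction
can be checked in one place.

\subsection{The remaining blocks}

The finer structure of $C$ is due to Maschke and Schur (\eg, \cite{Ser77}).
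We state it over the complex numbers, where it is simplest, and write $d_a$
for the dimension of $\vartheta_a$.

\begin{proposition}\label{p-schur}
There is a unitary matrix $T$ satisfying~(\ref{e-adapted}).
For any such $T$, and any $P$ with the symmetry of $H$, there are
$m_a\times m_a$ matrices $B_a$ such that
\[
T^*PT=\bigoplus_{a=1}^r I_{d_a}\otimes B_a.
\]
\end{proposition}

\begin{proof}
Suppose $\vartheta(h)X=X\vartheta'(h)$ for all $h$, with $\vartheta$ and
$\vartheta'$ irreducible.
The kernel and range of $X$ are invariant, so $X$ is zero or invertible.
If $\vartheta=\vartheta'$, the same holds for $X-\lambda I$, and taking
$\lambda$ to be an eigenvalue shows that $X$ is scalar.

Orthogonal complements of $H$-invariant subspaces are invariant, so
$\mathbf C^n$ is an orthogonal sum of irreducible ones.
If $X$ is an equivalence between two of them, then $X^*X$ commutes with the
action and is scalar, so a multiple of $X$ is unitary.
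Equivalent summands therefore have orthonormal bases in which $H$ acts by the
same matrices.
Ordering the basis vectors gives~(\ref{e-adapted}).

Finally, write the $(a,c)$ block of $T^*PT$ as
$\sum_{k,l}X_{kl}\otimes E_{kl}$, where the $E_{kl}$ are the $m_a\times m_c$
matrix units.
Commutation with~(\ref{e-adapted}) says that
$\vartheta_a(h)X_{kl}=X_{kl}\vartheta_c(h)$.
So $X_{kl}$ is zero when $a\neq c$, and scalar when $a=c$.
\end{proof}

\subsection{The reduced problem}

Let $H$ be a subgroup of $\mathrm{Aut}(\mathcal G)$, and let $\mathcal F$
consist of the matrices in $\mathcal C$ that have the symmetry of $H$.
Take $T$ as in Proposition~\ref{p-schur}, normalized by~(\ref{e-basis}).
The next statement combines Theorem~2.1 of \cite{BDPX09} with the reduced SDP
of \S5.2 there; the averaging step is as in \cite{GP04}.

\begin{corollary}\label{c-sdp}
The FMMC problem has an optimal solution in $\mathcal F$, which can be found
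by solving
\[
\begin{array}{ll}
\mbox{\rm minimize} & s\\
\mbox{\rm subject to}
& -sI\preceq\Pi^{1/2}P_H\Pi^{-1/2}-qq^T\preceq sI\\
& -sI\preceq B_a(P)\preceq sI,\quad a=2,\ldots,r\\
& P\in\mathcal F.
\end{array}
\]
\end{corollary}

\begin{proof}
The optimal set of~(\ref{e-fmmc}) is nonempty by compactness.
It is convex, and each map $P\mapsto Q(h)PQ(h)^T$ preserves it.
Averaging an optimal matrix over $H$ thus gives one in $\mathcal F$.
For $P\in\mathcal F$, Theorem~\ref{t-main} and Proposition~\ref{p-schur} show
that the diagonal blocks of the Hermitian matrix $T^*(P-J)T$ are $B_1-qq^T$
and copies of $B_2,\ldots,B_r$.
The largest of their norms is $\mu(P)$.
\end{proof}

\subsection{Examples}

We illustrate the results with two cases treated in \cite{BDPX09}.

\subsubsection{The $3\times3$ grid}

Under the dihedral group, the orbits are the center, the corners, and the
midpoints of the sides, so $\pi=(1,4,4)/9$.
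Give probability $a$ to each boundary edge and $b$ to each edge at the
center.
Counting neighbors in each orbit gives
\[
P_H=\begin{bmatrix}1-4b&0&4b\\0&1-2a&2a\\b&2a&1-2a-b\end{bmatrix},\qquad
J_H=\frac19\begin{bmatrix}1&4&4\\1&4&4\\1&4&4\end{bmatrix}.
\]
Multiplying entry $(i,j)$ of each matrix by $\sqrt{\pi_i/\pi_j}$, we get
\[
B_1=\begin{bmatrix}1-4b&0&2b\\0&1-2a&2a\\2b&2a&1-2a-b\end{bmatrix},\qquad
J_1=\frac19\begin{bmatrix}1&2&2\\2&4&4\\2&4&4\end{bmatrix}.
\]
These agree with the blocks computed in \cite{BDPX09} from an explicit
$9\times9$ change of basis.

\subsubsection{Edge-transitive graphs}

Suppose $H$ is transitive on the edges.
Let $\nu$ be the largest degree, and let $L$ be the Laplacian, with
eigenvalues $\lambda_1\geq\cdots\geq\lambda_{n-1}>\lambda_n=0$.
Then $\mathcal F=\{I-\alpha L\mid0\leq\alpha\leq1/\nu\}$, and on this set
$\mu=\max\{1-\alpha\lambda_{n-1},\ \alpha\lambda_1-1\}$.
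The first term decreases with $\alpha$, the second increases, and they meet
at $\alpha=2/(\lambda_1+\lambda_{n-1})$.
Corollary~\ref{c-sdp} therefore gives the solution in
\cite[Theorem~3.1]{BDPX09}:
\[
\alpha^\star=\min\left\{\frac1\nu,\ \frac2{\lambda_1+\lambda_{n-1}}\right\},
\qquad \mu^\star=1-\alpha^\star\lambda_{n-1}.
\]

\section{Conclusions}
\label{s-conclusions}

The orbit chain is the matrix of $P$ acting on the indicator vectors of the
orbits.
The connection theorem follows by normalizing these vectors and applying the
result to two chains, $P$ and $J$.
Schur's lemma is needed only to split the other blocks, and $J$ vanishes on
all of them.

\end{document}
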